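# Geometry of deep ReLU tessellations: Fluctuations and saturation of the number of regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ReLU network divides its input space into convex regions by recursive cell splitting. Hanin and Rolnick predicted that, for random weights, depth affects the number of regions through its fluctuations rather than its mean. We prove this for bias-free Gaussian networks of width $n$ and depth $L$, in every fixed input dimension. For $1\ll L\ll n$ the count satisfies a central limit theorem at the relative scale $\sqrt{L/n}$. For $L\asymp n$ it is not concentrated, and beyond this depth its typical order of magnitude stops growing. The proofs use martingales that link the vertices of the tessellation to those of random hyperplane arrangements.

## 1. Introduction

Random structures built generation by generation often have a simple mean and a much less simple distribution. Branching processes and products of random matrices are classical examples. Their means solve linear equations, but after many generations the mean may be carried by realizations that are almost never observed.

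This paper is concerned with the tessellations generated by deep ReLU networks. Each neuron splits some of the existing cells along a hyperplane, and beyond the first layer this hyperplane varies from cell to cell. The number $R$ of final cells, called activation regions, is a standard measure of the complexity of a network. For suitably chosen weights it is exponential in the depth [12].

Random weights behave differently. Hanin and Rolnick [7, 8] bounded the mean number of regions per unit volume by a polynomial in the number $N$ of neurons. They predicted that the total number is, on average, that of a single layer with $N$ neurons. They also stated their belief that the effect of depth appears in the fluctuations of $R$ [8, Section 2.2]. For one-dimensional input, Kogan, Jananthan and Kepner [10] studied the mean at infinite width and asked for the limit distribution. Özkan and Hirsch obtained finite-width Kac–Rice formulae for means [13] and large deviations in a one-dimensional composition model [14]. We know of no earlier result on the size or law of the fluctuations of $R$ for Gaussian networks.

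Our purpose is to determine how these fluctuations depend on depth. We consider $L$ bias-free Gaussian layers of width $n$ on $\mathbb R^{d+1}$, and put $N=nL$ and $m=2\binom Nd$. A single layer with $N$ neurons has $m(1+O(1/N))$ regions. If $L\to\infty$ and $L/n\to0$, we prove that
$$\frac1d\sqrt{\frac{3n}{L}}\Big(\frac Rm-1\Big)\longrightarrow\mathcal N(0,1)$$
in distribution. If $L/n\to\tau\in(0,\infty)$, every limit law of $R/m$ is nondegenerate. Finally, up to exponentially large depths, $R$ is of order $(n\min\{L,n\})^d$ in probability. Thus a typical network with $L\gg n$ has far fewer regions than a single layer of the same size.

The method is taken from Schreiber and Thäle [15]. They attach martingales to a recursive splitting process and deduce that its mean face measures, marked by birth times, can be read off from hyperplane tessellations. In [16] they use these martingales for limit theorems. Here layers replace time, and a vertex is marked by the neurons that create it. We also borrow the counting of vertices by the coarea formula [8] and the size-biasing method for branching processes [11]. At a single input, the role of $L/n$ is known from Hanin and Nica [6]; see [5] for length distortion and [9] for the collapse of angles. The new point is to identify which part of the noise survives averaging over all inputs.

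Section 2 introduces the model, and Section 3 follows one or two inputs through the layers. The martingales are constructed in Section 4 and yield first- and second-order formulae in Section 5. The main results are proved in Section 6.

## 2. ReLU tessellations

Fix $d\ge1$ and let $n$ be sufficiently large. Constants $c,C>0$ depend only on $d$, on the order of the moments considered, and on $\tau_0$ whenever $L\le\tau_0n$ is assumed.

Let $W_1\in\mathbb R^{n\times(d+1)}$ and $W_2,W_3,\ldots\in\mathbb R^{n\times n}$ have independent standard Gaussian entries. Put
$$h_0(x)=x,\qquad h_l(x)=(W_lh_{l-1}(x))^+ .$$
A *neuron* $z$ in layer $l(z)\le L$ corresponds to a row $W_z$ of $W_{l(z)}$. It is *active* at $x$ if $y_z(x):=\langle W_z,h_{l(z)-1}(x)\rangle$ is positive. By homogeneity we restrict $x$ to the sphere $\mathbb S^d$. Rescaling a layer changes no signs, so He initialization is included. A *region* is a nonempty set on which all $y_z$ have prescribed nonzero signs, and $R$ is the number of regions.

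For a set $\sigma$ of neurons, let $D_l^\sigma$ be its diagonal indicator matrix in layer $l$. Put
$$J_l^\sigma=D_l^\sigma W_l\cdots D_1^\sigma W_1,\qquad y_z^\sigma(x)=\langle W_z,J^\sigma_{l(z)-1}x\rangle .$$
When $\sigma$ is the active set at $x$, we write $D_l(x)$ and $J_l(x)$.

A point is *$l$-regular* if it has at least $n/4$ active neurons in each of the layers $1,\dots,l$. Let $G_l$ be the event that all points are $l$-regular, and put $G=G_L$. For a set $S$ of neurons, $l_S$ denotes its last layer. A *type* is a set $S$ of $d$ neurons, and a *vertex of type $S$* is an $(l_S-1)$-regular point at which all $y_z$, $z\in S$, vanish. These vertices form a set $\mathcal V_S$, and $V=\sum_S|\mathcal V_S|$.

**Proposition 1.** *Almost surely the following statements hold.*

(i) *If the neurons of a set $S$ vanish at an $(l_S-1)$-regular point with active set $\sigma$, then $|S|\le d$ and the forms $y_z^\sigma$, $z\in S$, are linearly independent.*

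(ii) *If $x\ne x'$ are $l$-regular and $l\ge1$, then $h_l(x)$ and $h_l(x')$ are linearly independent.*

(iii) *On $G_{l-1}$, for every $x$ there is a vertex $v$ of the first $l$ layers such that, for each $z$ in these layers, $y_z(v)$ is zero or has the sign of $y_z(x)$.*

*Proof.* There are finitely many possible active sets, so we may fix them.

For (i), the matrices $J_l^\sigma$, $l<l_S$, have rank $d+1$ and do not involve the rows in $S$. Given these matrices, the forms $y^\sigma_z$ are independent nondegenerate Gaussian vectors. Hence any $d+1$ or fewer of them are linearly independent.

For (ii), dependence means $h_l(x)=\lambda h_l(x')$ with $\lambda>0$. The active rows of layer $l$ then annihilate $h_{l-1}(x)-\lambda h_{l-1}(x')$. This vector lies in the sum of the ranges of $J^\sigma_{l-1}$ and $J^{\sigma'}_{l-1}$, on which any $n/4$ rows of $W_l$ act injectively. So it vanishes, and induction gives $x=x'$.

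For (iii), the stated weak sign conditions, imposed on the forms $y_z^\sigma$ with $\sigma$ the active set at $x$, define a polyhedral cone. On this cone $y_z=y_z^\sigma$. It contains $x$, and it contains no line because $W_1$ is injective. Take $v$ on an extreme ray. ∎

On $G$, every closed region therefore contains a vertex, and exactly $d$ neurons vanish at each vertex. Hence $R\le2^dV$ on $G$. By (i) the zero sets of the neurons are nowhere dense on $G$, so $R$ is at least the number of regions of any initial set of layers.

## 3. The Markovian construction

Let $\psi_0=x$, and let $\psi_l$ be the unit vector in the direction of $(W_l\psi_{l-1})^+$, or a fixed unit vector if this vanishes. For $l$-regular $x$ we have $\psi_l=h_l(x)/|h_l(x)|$. In this case, for $e\in x^\perp$, let $A_le$ be the component of $J_l(x)e/|h_l(x)|$ orthogonal to $\psi_l$. Let $\Pi_l$ be the orthogonal projection onto the range of $A_l$. Primes refer to a second point $x'$, and $\theta_l$ is the angle between $\psi_l$ and $\psi_l'$.

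Given a type $S$, define a law $\mathbb P^x$ by generating the layers in order and projecting each row $W_z$, $z\in S$, onto $\psi_{l(z)-1}^\perp$. Given a second type $S'$, define $\mathbb P^{x,x'}$ by also treating the rows in $S'$ in this way relative to $x'$. Rows in $S\cap S'$ are projected onto the orthogonal complement of both vectors. The projected rows, and the layers containing them, are called *special*; all others are *ordinary*. The estimates in this section hold under both laws, uniformly in the types.

Consider one layer $W$, conditionally on the $\sigma$-field of the earlier ones. We drop the layer index and put $H=(W\psi)^+$ and $H'=(W\psi')^+$. All input vectors of interest lie in a subspace $\mathcal E$ of bounded dimension that is determined by the earlier layers. Let $g_z$ be the projection of $W_z$ onto $\mathcal E$, and let $g$ be a standard Gaussian vector in $\mathcal E$. We write $Z=O_*(t)$ if, for each fixed $p$ and all large $n$, the conditional $L^p$-norm of $Z$ is at most $C_pt$.

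Let $\mu$ be the minimum, over all sets $I$ of at least $n/10$ ordinary rows, of the least eigenvalue of $\sum_{z\in I}g_zg_z^\top$. For fixed $I$, the diagonal entries of the inverse matrix are distributed as $1/\chi^2_j$ with $j=|I|-\dim\mathcal E+1$. Since $\mathbb P(\chi_j^2\le s)\le(es/j)^{j/2}$ for $s\le j$, a union bound gives $\mathbb P(\mu\le tn)\le(Ct)^{n/25}$. Thus
$$n/\mu=O_*(1).\tag{1}$$
If $x$ has at least $n/4$ active neurons in this layer, then $|DWu|^2\ge\mu|u|^2$ for $u\in\mathcal E$. This controls the denominators below.

**Proposition 2.** *Let $v$ be a measurable map from $\mathcal E$ to a space of bounded dimension, with $|v(g)|\le C|g|$. It may depend on the special rows. Put*
$$\Xi=\frac2n\sum_zv(g_z)v(g_z)^\top,\qquad\bar\Xi=2\,\mathbb E_g\,v(g)v(g)^\top .$$
*Let $\Phi$ have bounded derivatives up to order two in the ball of radius $c$ about $\bar\Xi$. Suppose that $Z=O_*(1)$, and that $Z=\Phi(\Xi)$ whenever $\Xi$ lies in this ball and the points considered have at least $n/4$ active neurons in the layer. Then*
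$$Z=\Phi(\bar\Xi)+\frac1n\sum_{z\ \mathrm{ordinary}}\Phi'(\bar\Xi)\big[2v(g_z)v(g_z)^\top-\bar\Xi\big]+O_*(1/n).\tag{2}$$
*The sum is centred given the special rows.*

*Proof.* The at most $2d$ special rows contribute $O_*(1/n)$ to $\Xi$. Rosenthal's inequality gives $\Xi-\bar\Xi=O_*(n^{-1/2})$. Together with a binomial tail bound, this shows that $Z\neq\Phi(\Xi)$ has probability smaller than any fixed power of $1/n$. Taylor's formula and Hölder's inequality finish the proof. ∎

The ratios $|DWu|/|H|$, for a unit vector $u$, and $|H'|/|H|$ have the value one at $\bar\Xi$. On the event of regularity their $p$th moments are therefore at most $1+C/n$. Iteration gives the following *transport bound*. Over at most $\tau_0n$ layers, the norm of a vector transported by the matrices $D_l(x)W_l$, divided by $|h_l(x)|$, grows by a factor with bounded moments. The same holds for $|h_l(x')|/|h_l(x)|$. Both statements are understood on the event of regularity.

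To compare two points we use the known identity [3, 4]
$$Q:=2\,\mathbb E\big[\mathbf 1\{\langle g,\psi\rangle>0,\langle g,\psi'\rangle>0\}\,gg^\top\big]=\Big(1-\frac\theta\pi\Big)I+\frac{\sin\theta}\pi\,\Omega,\tag{3}$$
where $\Omega$ exchanges $\psi$ and $\psi'$ and annihilates their orthogonal complement. Define $\bar\theta$ by $\cos\bar\theta=\langle\psi,Q\psi'\rangle$. Then
$$\cos\bar\theta-\cos\theta=(\sin\theta-\theta\cos\theta)/\pi\ge c\theta^3,\qquad0\le\theta\le\pi,\tag{4}$$
$$\sin^2\bar\theta-(1-\theta/\pi)^2\sin^2\theta=1-|Q\psi'|^2\ge c\theta^3,\qquad0\le\theta\le\pi/2.\tag{5}$$
The last inequality follows from $|Q\psi'|^2\le1-\frac2\pi(1-\frac\theta\pi)\sin\theta\,(1-\cos\theta)$.

**Proposition 3.** *Let $1\le l\le L\le\tau_0n$, $x'\ne\pm x$ and $r=|x-x'|$. Let $\mathcal A_l$ be the event that both points are $l$-regular, and put $\Delta_l=\theta_l^2+\operatorname{tr}(\Pi_l\Pi_l')$. Then*

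(a) $\sum_{j<L}\mathbb E\theta_j^3\le C$;

(b) $\|\theta_l\mathbf 1_{\mathcal A_l}\|_p\le Cr$ *and* $\|\mathbf 1_{\mathcal A_l}/\sin\theta_l\|_p\le C(l+1/r)$;

(c) $\mathbb E[\Delta_l\mathbf 1_{\mathcal A_l}]\le C(\log(1+rl))^{-1/2}+Cl/n$.

*Proof.* By (2) and (4), $\mathbb E\cos\theta_{j+1}\ge\mathbb E\cos\theta_j+c\,\mathbb E\theta_j^3-C/n$. Summation gives (a).

For (b), we first show that on the event of regularity
$$\operatorname{dist}(H',\mathbb RH)\ge\sqrt\mu\,\sin(\theta\wedge\pi/2).\tag{6}$$
The minimizer of $|H'-tH|$ has $t\ge0$. If half of the rows active at $x'$ are active at $x$, they contribute at least $\mu|\psi'-t\psi|^2$ to $|H'-tH|^2$. Otherwise half of them are inactive at $x$, and these contribute at least $\mu$. This proves (6), which handles the first layer when $\theta_0$ is obtuse.

All later angles are at most $\pi/2$. For such $\theta$, put
$$\varphi=\frac{\psi'-\cos\theta\,\psi}{\sin\theta},\qquad Y=\frac{H'-\cos\theta\,H}{\sin\theta}.$$
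Then $|Y_z|\le|\langle g_z,\varphi\rangle|$. The sine of the angle is multiplied in this layer by $|Y^\perp|/|H'|$, where $\perp$ denotes the component orthogonal to $H$. At $\bar\Xi$ this ratio equals $\sin\bar\theta/\sin\theta\in[1/2,1]$. By (1) and (6), Proposition 2 applies to its positive and negative powers, uniformly in $\theta$. The conditional moments of order $\pm p$ of the new sine are thus at most $(1+C/n)\sin^{\pm p}\bar\theta$. By (4) and (5), $\sin\bar\theta\le\sin\theta$ and $1/\sin\bar\theta\le1/\sin\theta+1$. Minkowski's inequality and iteration give (b).

For (c), take an orthonormal basis $(e_i)$ of $x^\perp$. Put $u_i=A_le_i/|A_le_i|$, and define $u_j'$ likewise. With $\rho_{ij}=\langle u_i,u_j'\rangle$, $q_i=\langle u_i,\varphi\rangle$ and a constant $K$, let
$$\Psi_l=1-\cos\theta_l+\sum_{i,j}\rho_{ij}^2+K\sum_iq_i^2 .$$
In the next layer $u_i$ and $\varphi$ become the normalizations of $(DWu_i)^\perp$ and $Y^\perp$. So Proposition 2 applies to $\Psi_{l+1}$. By (3), the new values at $\bar\Xi$ are
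$$\bar q_i=\Big(1-\frac\theta\pi\Big)\frac{\sin\theta}{\sin\bar\theta}\,q_i,\qquad\bar\rho_{ij}=\Big(1-\frac\theta\pi\Big)\rho_{ij}+\frac{\sin\theta}\pi\langle u_i,\Omega u_j'\rangle .$$
By (5), $\bar q_i^2\le(1-c\theta)q_i^2$. Since $|\langle u_i,\Omega u_j'\rangle|\le|q_i|$, convexity gives $\bar\rho_{ij}^2\le(1-\theta/\pi)\rho_{ij}^2+(\theta/\pi)q_i^2$. For large $K$, these bounds and (4) show that $\delta_l=\mathbb E[\Psi_l\mathbf 1_{\mathcal A_l}]$ satisfies
$$\delta_{l+1}\le\delta_l-c\,\mathbb E[\theta_l\Psi_l\mathbf 1_{\mathcal A_l}]+\frac Cn\le\delta_l-\frac{c\,\delta_l^2}{l+1/r}+\frac Cn .$$
The second step uses the Cauchy–Schwarz inequality, (b) and the boundedness of $\Psi_l$. Summation yields $\min_{j\le l}\delta_j^2\le C/\log(1+rl)$. Moreover $\delta_l\le\delta_j+Cl/n$ for $j\le l$, so $\delta_l$ obeys the bound in (c).

Finally, $\langle u_i,u_j\rangle$ is unchanged at $\bar\Xi$. Hence $\omega_l=\sum_{i\ne j}(\langle u_i,u_j\rangle^2+\langle u_i',u_j'\rangle^2)$ satisfies $\mathbb E[\omega_l\mathbf 1_{\mathcal A_l}]\le Cl/n$. If $\omega_l\le1/4$, then $\operatorname{tr}(\Pi_l\Pi_l')\le4\sum\rho_{ij}^2$. In every case, therefore, $\Delta_l\le C(\Psi_l+\omega_l)$, and (c) follows. ∎

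## 4. Associated martingales

Fix a type $S$ and work under $\mathbb P^x$ or $\mathbb P^{x,x'}$. Let $a$ be the $d\times d$ matrix with rows $A_{l(z)-1}^\top W_z$, $z\in S$. These are the gradients on $x^\perp$ of the forms $y_z^\sigma/|h_{l(z)-1}(x)|$. Define
$$w=\frac{|\det a|}{\prod_{j=1}^d\mathbb E\chi_j}\,\mathbf 1\{x\text{ is }(l_S-1)\text{-regular}\}.$$

We factor $w$ over the layers. Let $k_l$ be the number of neurons of $S$ in layers after $l$, and start with $T_0=x^\perp$. In layer $l$, project the rows belonging to $S$ onto the $k_{l-1}$-dimensional space $T_{l-1}$. Let $b_l$ be the volume spanned by these projections, divided by $\prod_{k_l<j\le k_{l-1}}\mathbb E\chi_j$. If there are no such rows, $b_l=1$.

The vectors of $T_{l-1}$ orthogonal to these rows form a space with an orthonormal basis $u_1,\dots,u_k$, where $k=k_l$. The map $u\mapsto(DWu)^\perp/|H|$ carries it onto a space $T_l$ and multiplies $k$-volume by
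$$f_l=\sqrt{\det\Gamma}\big/\Gamma_{00}^{(k+1)/2},\tag{7}$$
where $\Gamma$ is the Gram matrix of $H,DWu_1,\dots,DWu_k$. If $k\ge1$ and fewer than $n/4$ neurons of the layer are active, we set $f_l=0$. If $k=0$, we set $f_l=1$. The construction stops when a factor vanishes. Successive block triangularization of $a$ gives
$$w=M_L,\qquad M_l:=\prod_{j\le l}b_jf_j .$$

Put $\eta(t)=\mathbf 1\{t>0\}(1-t^2)$. At a standard Gaussian argument it has mean zero and variance one. Put also
$$\xi(g)=k\,\eta(\langle g,\psi\rangle)+\zeta(g),\qquad\zeta(g)=\mathbf 1\{\langle g,\psi\rangle>0\}\sum_{i=1}^k(\langle g,u_i\rangle^2-1).$$

**Proposition 4.** *Under $\mathbb P^x$ there are numbers $p_l\in[1-e^{-n/9},1]$ such that $M_l/(p_1\cdots p_l)$ is a martingale with mean one. Under both laws, $b_l=O_*(1)$ and*
$$f_l=1+\frac1n\sum_{z\ \mathrm{ordinary}}\xi(g_z)+O_*(1/n).\tag{8}$$
*Moreover, $\|M_l\|_p\le C$ for $l\le\tau_0n$. For a second point $x'$,*
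$$\mathbb E_g\big[\xi(g)\eta(\langle g,\psi'\rangle)\big]=k+O(\sqrt\theta),\qquad\mathbb E_g\big[\xi(g)\xi'(g)\big]=kk'+O(\Delta^{1/4}).\tag{9}$$

*Proof.* Under $\mathbb P^x$, the volume defining $b_l$ is a product of independent $\chi$-variables, so $b_l$ has conditional mean one. Condition also on the special rows and on the number $K\ge n/4$ of active rows. The Gram–Schmidt procedure shows that (7) is distributed as $\chi_{K-1}\cdots\chi_{K-k}/\chi_K^k$, with independent factors. Its mean is
$$\frac{2^{k/2}\Gamma(K/2)}{\Gamma((K-k)/2)}\cdot\frac{\Gamma((K-k)/2)}{2^{k/2}\Gamma(K/2)}=1,$$
where $\Gamma(\cdot)$ is the Gamma function. Thus $p_l=\mathbb P(K\ge n/4)$ if $k_l\geq1$, and $p_l=1$ otherwise. Hoeffding's inequality gives the bound on $p_l$.

The expression (7) is invariant under scaling of $\Gamma$, and here $\bar\Xi=I$. Differentiating at $I$ and using Proposition 2 gives (8). Applied to $f_l^p$, the same proposition shows that an ordinary layer multiplies $\mathbb EM_l^p$ by at most $1+C/n$. Each of the at most $2d$ special layers contributes a bounded factor.

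For (9), the signs of $\langle g,\psi\rangle$ and $\langle g,\psi'\rangle$ differ with probability $\theta/\pi$. In the primed functions, replace $\psi'$ by $\psi$, and replace $\langle g,u_j'\rangle^2-1$ by the centred square of $\langle g,u_j'-\langle u_j',\psi\rangle\psi\rangle$. This costs $O(\sqrt\theta)$ in $L^2$. The terms $\zeta,\zeta'$ are then centred given $\langle g,\psi\rangle$, and their covariance is $\sum_{i,j}\langle u_i,u_j'\rangle^2\le\operatorname{tr}(\Pi\Pi')$. Since $\Delta$ is bounded, (9) follows. ∎

The same computation shows that $f_l$ has conditional mean at most one in every ordinary layer under $\mathbb P^{x,x'}$.

## 5. Relationships for intensity measures

Below, $\mathrm dx$ denotes the uniform probability measure on $\mathbb S^d$.

**Theorem 1.** *For types $S,S'$ and any nonnegative measurable function $F$ of the points and the weights,*
$$\mathbb E\sum_{x\in\mathcal V_S}F=2\int\mathbb E^x[Fw]\,\mathrm dx,\tag{10}$$
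$$\mathbb E\sum_{\substack{x\in\mathcal V_S,\ x'\in\mathcal V_{S'}\\x'\ne\pm x}}F=4\iint\mathbb E^{x,x'}\Big[Fww'\prod_{z\in S\cap S'}\frac1{\sin\theta_{l(z)-1}}\Big]\,\mathrm dx\,\mathrm dx'.\tag{11}$$

By Proposition 4, the mean measure of $\mathcal V_S$ is therefore $2p_1\cdots p_L\,\mathrm dx$. Up to the factors $p_l$, this is the mean measure of the intersection of $d$ independent uniform great hyperspheres, whatever the birth layers in $S$.

*Proof.* We use Rice's formula [1, Chapter 6] in the following form. Let $U$ be a smooth vector-valued field on a manifold that depends linearly on a Gaussian vector and is nondegenerate at each point. Then
$$\mathbb E\int_{\{U=0\}}F=\int p_{U(u)}(0)\,\mathbb E\big[F\,\operatorname{Jac}U(u)\mid U(u)=0\big]\,\mathrm du,$$
with Riemannian volumes on both sides. Both sides are measures as functions of $F$, so nonnegative measurable weights are allowed.

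For (11), fix active sets $\sigma,\sigma'$, and include in $F$ the indicator that these are the active sets at $x,x'$. The equations $y^\sigma_z(x)=0$, $z\in S$, and $y_z^{\sigma'}(x')=0$, $z\in S'$, from the layers before $l$ define a product of two great subspheres. It is determined by those layers. Given them, the equations from layer $l$ form a Gaussian field on this product. By Proposition 1(ii), we may restrict to the open set on which the field is nondegenerate.

Apply Rice's formula from the last layer backwards. Conditioning a row on its equations projects it as in the definition of $\mathbb P^{x,x'}$. A row in $S\setminus S'$ contributes the density $(\sqrt{2\pi}\,|h(x)|)^{-1}$, and similarly for $S'\setminus S$. A shared row contributes $(2\pi|h(x)||h(x')|\sin\theta)^{-1}$. The successive Jacobians multiply to the product of the two gradient determinants. Now sum over $\sigma,\sigma'$ and use
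$$(2\pi)^{-d/2}\,|\mathbb S^d|\prod_{j=1}^d\mathbb E\chi_j=2 .$$
The same argument with one point gives (10). ∎

**Corollary 1.** *We have $m(1-Le^{-n/9})\le\mathbb EV\le m$ and $\mathbb P(G^c)\le Lme^{-n/9}$. In particular, $\mathbb P(G^c)\le e^{-cn}$ for $L\le e^{\alpha n}$, where $\alpha=1/(20(d+1))$.*

*Proof.* The first claim is (10) with $F=1$. On $G_{l-1}\setminus G_l$, Proposition 1(iii) gives a vertex of the first $l$ layers that is $(l-1)$-regular but not $l$-regular. Its weight $w$ does not involve the ordinary rows of layer $l$. By (10), the mean number of such vertices is at most $me^{-n/9}$. ∎

We next pass from vertices to regions by counting critical points, in the spirit of Banchoff [2].

**Proposition 5.** *If $L\le\tau_0n$, then $\mathbb E[|R-V|\mathbf 1_G]\le Cm/\sqrt n$.*

*Proof.* Work on $G$. Take independent standard Gaussian vectors $\gamma,\gamma'\in\mathbb R^{d+1}$. Call $\langle\gamma,x\rangle/|\langle\gamma',x\rangle|$ the height and $\{\langle\gamma',x\rangle=0\}$ the equator. Central projection turns each open hemisphere into an affine space, in which the closed regions are convex polyhedra and the height is a generic affine function.

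Let $\nu(v)$ be the number of regions for which the vertex $v$ is a local minimum of the height. A closed region that misses the equator has exactly one such vertex, and any other has at most two. So $|R-\sum_v\nu(v)|$ is at most the number of closed regions meeting the equator. As in Proposition 1(iii), each of these contains a vertex of the network restricted to the equator. Such a point lies in at most $2^d$ closed regions. Corollary 1 in dimension $d-1$ bounds the mean number of these regions by $CN^{d-1}$; for $d=1$ this is trivial.

Now let $v$ have type $S$ and active set $\sigma$. For small $e\in v^\perp$, the numbers $t_z=y_z(v+e)/|h_{l(z)-1}(v)|$, $z\in S$, satisfy $t=ae+Bt^+$. Here $B_{zz'}=0$ unless $l(z')<l(z)$, in which case
$$B_{zz'}=\frac{|h_{l(z')-1}(v)|}{|h_{l(z)-1}(v)|}\,\big\langle W_z,\ D^\sigma_{l(z)-1}W_{l(z)-1}\cdots D^\sigma_{l(z')+1}W_{l(z')+1}\,\mathrm e_{z'}\big\rangle ,$$
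with $\mathrm e_{z'}$ a coordinate vector. The regions at $v$ correspond to the orthants in $t$. The two edges along the axis $z$ have directions $a^{-1}(\mathrm e_z-B\mathrm e_z)$ and $-a^{-1}\mathrm e_z$. They deviate from a straight line by an angle
$$\beta_z\le\pi\|a^{-1}\|\,\|a\|\,\|B\| .$$

If exactly one edge of each pair points upwards, then $\nu(v)=1$. The gradient of the height is isotropic, so this fails with probability at most $\sum_z\beta_z/\pi$. Also $\nu(v)\le2^d$ and $|\det a|\,\|a^{-1}\|\le\|a\|^{d-1}$. By (10),
$$\mathbb E\Big[\mathbf 1_G\sum_v|\nu(v)-1|\Big]\le Cm\,\sup_{S,x}\mathbb E^x\big[\|a\|^d\|B\|\,\mathbf 1\{x\text{ is }(l_S-1)\text{-regular}\}\big].$$
By the transport bound, $\|a\|$ has bounded moments. By the same bound and (1), so does $\sqrt n\,\|B\|$, because $|h_{l(z')-1}|/|h_{l(z')}|\le\mu^{-1/2}$. ∎

Put $\lambda_l=d(1-l/L)$, which is the mean of $k_l$ for a uniformly chosen type. Put $s^2=n^{-1}\sum_{l\le L}\lambda_l^2$, so that $s^2\sim d^2L/(3n)$ as $L\to\infty$.

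**Proposition 6.** *If $L\le\tau_0n$, then $\mathbb EV^2\le m^2(1+CL/n)$. If $L\to\infty$ and $L/n\to0$, then*
$$\mathbb EV^2\le m^2\big(1+s^2+o(L/n)\big).$$

*Proof.* By Proposition 1(i), a vertex has only one type. Hence pairs with $x'=\pm x$ contribute at most $2m$. The remaining pairs contribute $m^2$ times the average, over independent uniform types, of the double integral $I(S,S')$ in (11) with $F=1$.

*Disjoint types.* In a special layer, $b_l$ and $b_l'$ are conditionally independent with mean one. By (8), the conditional mean of $b_lb_l'f_lf_l'$ is $1+O(1/n)$. In an ordinary layer, write $f_lf_l'=f_l+f_l'-1+(f_l-1)(f_l'-1)$. By (8) and (9), its conditional mean is at most
$$1+\frac{k_lk_l'+C\Delta_{l-1}^{1/4}}{n}+Cn^{-3/2}.$$
If $k_lk_l'=0$, it is at most one. Otherwise $M_{l-1}M_{l-1}'$ vanishes outside $\mathcal A_{l-1}$.

Since $\Delta_l$ is bounded, we first obtain $\mathbb E^{x,x'}[M_lM_l']\le1+CL/n$. Summing the increments again and using $\|M_lM_l'\|_2\le C$ gives
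$$\mathbb E^{x,x'}[ww']\le1+\frac1n\sum_lk_lk_l'+\frac Cn\sum_{1\le l<L}\big(\mathbb E^{x,x'}[\Delta_l\mathbf 1_{\mathcal A_l}]\big)^{1/4}+C\Big(\frac{L^2}{n^2}+\frac L{n^{3/2}}+\frac1n\Big).$$
The average of $n^{-1}\sum_lk_lk_l'$ over all pairs of types is $s^2$. If $L\to\infty$ and $L/n\to0$, the remaining error terms have integral $o(L/n)$, by Proposition 3(c) and dominated convergence.

*Overlapping types.* Suppose $|S\cap S'|=j\ge1$, which has probability at most $CN^{-j}$. It suffices to prove $I(S,S')\le CL^j$, since these types then contribute $O(1/n)$.

If $S=S'$ lies in the first layer, the only vertices are antipodal and $I=0$. Otherwise at most $d-1$ shared neurons lie in the first layer, so the singularity at $x'=-x$ is integrable. By Hölder's inequality and Proposition 3(b), the range $r=|x-x'|\ge1$ contributes at most $CL^j$. For $r<1$ the integrand is at most $C(L+1/r)^j$, which suffices if $j<d$.

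It remains to treat $S=S'$ and $r<1$. The vector $c_l=J_l(x)x'-h_l(x')$ satisfies $c_0=0$ and
$$c_l=D_l(x)W_lc_{l-1}+\big(D_l(x)-D_l(x')\big)W_lh_{l-1}(x').$$
Special rows do not contribute to the last term. An ordinary row contributes with probability $\theta/\pi$, and then at most $\theta|g_z||h_{l-1}(x')|$. So the last term has conditional $L^4$-norm at most $C\sqrt n\,\theta^{5/4}|h_{l-1}(x')|$. By (1), the transport bound and Proposition 3(b),
$$\big\|\mathbf 1_{\mathcal A_l}|c_l|/|h_l(x)|\big\|_2\le CLr^{5/4}.$$

Write $x'=\cos\theta_0\,x+\sin\theta_0\,e$. A row $W_z$, $z\in S$, of layer $l+1$ is orthogonal to both $h_l(x)$ and $h_l(x')$. Therefore
$$(ae)_z=\frac{\langle W_z,c_l\rangle}{\sin\theta_0\,|h_l(x)|}.$$
Since $|\det a|\le|ae|\,\|a\|^{d-1}$, Hölder's inequality bounds the integrand by $C(L+1/r)^d\min\{1,Lr^{1/4}\}$. Its integral against $r^{d-1}\mathrm dr$ over $(0,1)$ is at most $CL^d$. ∎

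## 6. Distribution of the number of regions

We now identify the source of the fluctuations. Fix a reference point $x'$ and put
$$\eta_l=\frac1n\sum_{z:\,l(z)=l}\eta\big(\langle W_z,\psi_{l-1}'\rangle\big),\qquad\Lambda=\sum_{l\le L}\lambda_l\eta_l .$$
Under $\mathbb P$, the $N$ arguments of $\eta$ are independent standard Gaussian variables. In particular, $\Lambda$ is centred with variance $s^2$.

**Theorem 2.**

(a) *For $1\le L\le n$ and $t\ge1$,*
$$\mathbb P\big(|R/m-1|>t\sqrt{L/n}\big)\le C/t+e^{-cn}.$$

(b) *If $L\to\infty$ and $L/n\to0$, then*
$$\frac1d\sqrt{\frac{3n}L}\Big(\frac Rm-1\Big)\longrightarrow\mathcal N(0,1)\quad\text{in distribution}.$$

(c) *If $n\to\infty$ and $L/n\to\tau\in(0,\infty)$, then $R/m$ is tight. Every subsequential limit has mean one and finite variance at least $d^2\tau/3$.*

*Proof.* Corollary 1 and Proposition 6 give $\mathbb E(V/m-1)^2\le CL/n$. Together with Proposition 5, this proves (a).

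Suppose that $L\to\infty$ and $L\le\tau_0n$. We claim that
$$\mathbb E[V\Lambda]/m=s^2+o(L/n).\tag{12}$$
By the martingale property, $\mathbb E^x[w\eta_l]=p_{l+1}\cdots p_L\,\mathbb E^x[M_l\eta_l]$. By (8) and (9), the conditional mean of $b_lf_l\eta_l$ is $O(1/n)$ in a special layer. In an ordinary layer it equals
$$\big(k_l+O(\sqrt{\theta_{l-1}})\big)/n+O(n^{-3/2}).$$
Proposition 3(a) and $\|M_l\|_2\le C$ give $L^{-1}\sum_{l<L}\mathbb E^x[M_l\sqrt{\theta_l}]\le CL^{-1/6}$. Consequently
$$\mathbb E^x[w\Lambda]=\frac1n\sum_l\lambda_lk_l+o(L/n),$$
uniformly in $S$ and $x\neq\pm x'$. Averaging and using (10) proves (12).

In the setting of (b), Corollary 1, Proposition 6 and (12) yield
$$\mathbb E\big(V/m-1-\Lambda\big)^2\le s^2-2s^2+s^2+o(L/n)=o(L/n).$$
Lyapunov's theorem gives $\Lambda/s\to\mathcal N(0,1)$. By Proposition 5, $(R-V)/m$ is of smaller order than $s$ in probability, because $L\to\infty$. This proves (b).

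In the setting of (c), $(R-V)/m\to0$ in probability. The variables $V/m$ are bounded in $L^2$ and have means tending to one, while $\Lambda$ is bounded in $L^4$. So $V/m$, $\Lambda^2$ and $V\Lambda/m$ are uniformly integrable. By (12), in any joint limit the covariance of the two coordinates equals the variance $d^2\tau/3$ of the second. The Cauchy–Schwarz inequality gives the lower bound. ∎

**Remark 1.** At a single input, the volume factor $f_l$ has variance asymptotic to $(k^2+k)/n$. The part $k/n$ comes from tangent vectors, which decorrelate between inputs and average out. The part $k^2/n$ comes from the norm of $h_l$. It is shared by all inputs, because their directions $\psi_l$ merge. This explains the constant $d^2/3$.

At larger depths the same shared noise drives the tessellation far below its mean vertex count.

**Theorem 3.** *For every $\varepsilon>0$ there is $K<\infty$ such that, for all large $n$ and all $1\le L\le e^{\alpha n}$,*
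$$\mathbb P\Big(K^{-1}\le\frac{R}{(n\min\{L,n\})^d}\le K\Big)\ge1-\varepsilon .$$

*Proof.* On $G$, the count $R$ is at least that of the first $\min\{L,\lfloor\delta n\rfloor\}$ layers. For small $\delta$, Theorem 2(a) gives the lower bound. For $L\le n$, the upper bound follows from $R\le2^dV$ on $G$ and Markov's inequality.

For the upper bound at general depth, put $X_l=\eta_1+\dots+\eta_l$. We claim that, for every type $S$ and every $x$,
$$\mathbb E^x\big[w\,e^{-X_{l_S-1}/2}\big]\le Ce^{-l_S/(4n)}.\tag{13}$$
Let $\kappa_l=1+A(1-\cos\theta_l)/n$, with a constant $A$ to be chosen. Consider an ordinary layer $l<l_S$, so that $k_l\ge1$, and condition on the earlier layers. We have $e^{-\eta_l/2}=1-\eta_l/2+O_*(1/n)$, and its mean is $1+1/(8n)+O(n^{-2})$. Since $f_l$ has mean at most one, (8) and (9) give
$$\mathbb E\big[f_le^{-\eta_l/2}\big]\le1+\frac{1/8-k_l/2+C\sqrt\theta}{n}+Cn^{-3/2},$$
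where $\theta=\theta_{l-1}$. By (2),
$$\mathbb E\big[f_le^{-\eta_l/2}(1-\cos\theta_l)\big]=1-\cos\bar\theta+O(n^{-1/2}).$$
Using (4), we obtain
$$\mathbb E\big[f_le^{-\eta_l/2}\kappa_l\big]\le\kappa_{l-1}-\frac{3/8-C\sqrt\theta+cA\theta^3-o(1)}n .$$
Choose $A$ so large that $C\sqrt\theta-cA\theta^3\le1/48$ on $[0,\pi]$. For large $n$, the right-hand side is then at most $(1-\frac1{4n})\kappa_{l-1}$. Each of the at most $d$ special layers costs a bounded factor. This proves (13).

At most $n^dl^{d-1}$ types have $l_S=l$. By (10) and (13), the variables
$$Z_l=\sum_{S:\,l_S=l}|\mathcal V_S|\,e^{-X_{l-1}/2+l/(8n)}$$
satisfy
$$\mathbb EZ_l\le Cn^dl^{d-1}e^{-l/(8n)},\qquad\text{hence}\qquad\sum_l\mathbb EZ_l\le Cn^{2d}.\tag{14}$$

Under $\mathbb P$, the process $\exp(X_l/4-l/(16n))$ is a supermartingale, since $\mathbb Ee^{\eta_l/4}=1+1/(32n)+O(n^{-2})$. With probability at least $1-e^{-u}$ it never exceeds $e^u$. On that event,
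$$\sum_{S:\,l_S=l}|\mathcal V_S|\le e^{2u}Z_l\quad\text{for all }l.\tag{15}$$
Taking $e^u=t^{1/3}$ and applying Markov's inequality gives
$$\mathbb P(V>tn^{2d})\le Ct^{-1/3},\qquad t\geq1,$$
uniformly in $L$. Since $R\le2^dV$ on $G$, Corollary 1 completes the proof. ∎

The proof also shows that the tessellation eventually stops changing.

**Corollary 2.** *Let $L\le e^{\alpha n}$. With probability tending to one as $n\to\infty$, no neuron in a layer $l$ with $20\,dn\log n\le l\le L$ vanishes anywhere on $\mathbb S^d$.*

*Proof.* On $G$, a zero of a neuron in layer $l$ yields a vertex with $l_S=l$, by Proposition 1(iii). By (14), the sum of $\mathbb EZ_l$ over the stated range is $O(n^{-d/2}(\log n)^{d-1})$. Apply (15) with $u=\log\log n$ and Markov's inequality. ∎

**Remark 2.** A network on $\mathbb R^d$ whose first layer has standard Gaussian biases is the restriction of our model to an affine hyperplane, and hence to a hemisphere. Theorems 2 and 3 hold for it with $m/2$ in place of $m$. Indeed, one restricts the integrals in Theorem 1 to the hemisphere. In Proposition 5, the regions meeting its boundary are discarded in the same way as those meeting the equator.

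**Remark 3.** We have not treated biases in later layers, non-Gaussian weights, or the limit law at fixed depth. In the regime $L/n\to\tau$, Theorem 2(c) excludes concentration but does not identify the limit. The estimate in Proposition 3(c) no longer makes the tangent contribution negligible there.
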